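# Early stopping and rates of convergence for CART

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rates of convergence for greedy regression trees usually rest on conditions that force every split to make progress. We show that, in fixed dimension and under non-degenerate noise, no such condition is needed. CART with its original splitting rule, either stopped early or pruned, converges at a polynomial rate uniformly over Hölder balls. For additive Lipschitz functions of $d$ variables, we obtain the explicit rate $n^{-1/(d+1)}$ up to logarithms, in place of the known $1/\log n$. Conversely, for $d\ge2$, no stopping or pruning rule attains the minimax rate for the empirical risk. A pathwise analysis of the residuals reduces the upper bounds to the geometry of the cells, which we control even where the cuts are driven by noise alone.

## 1. Introduction

Greedy estimators are usually analyzed by showing that each step removes a definite share of the remaining error. The CART algorithm of Breiman et al. [4] has no such property. It examines one coordinate at a time, so under a uniform design its first step cannot see a signal like $(x_1-\frac12)(x_2-\frac12)$. Where it sees nothing, the noise dictates the cuts, which then tend to shave a few observations off the boundary of a cell. How fast CART converges has therefore remained open, see Mazumder and Wang [12].

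We study this question for i.i.d. observations
$$Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
with $X_i\in(0,1]^d$ and $d$ fixed. For additive $f$, Scornet et al. [14] proved consistency. Klusowski and Tian [11] obtained the rate $1/\log n$ for components of bounded variation, also in growing dimension. Polynomial rates are known under the *sufficient impurity decrease* condition, see Chi et al. [6] and [12]. The recent rates of Vu and Watson [19] and Xu et al. [20] also need structural conditions, while Bettinger et al. [2] restrict the admissible cuts.

On the negative side, Cattaneo et al. [5] show that end cuts can rule out polynomial rates in the uniform norm. Tan et al. [17] show that honest trees cannot exploit additivity to beat the rate $n^{-2/(d+2)}$.

Our starting point is Stankewitz's analysis of orthogonal matching pursuit [15], which builds on Blanchard et al. [3]. It compares the residual norm along a greedy path of projections with the realized noise level $\|\varepsilon\|_n^2$, pointwise on the probability space. This comparison detects the remaining bias even when no single greedy step does. It therefore suffices to find one good iterate, however long the algorithm stalls before reaching it. Miftachov and Reiß [13] used the same idea to derive oracle inequalities for trees, which leave the size of the oracle risk open.

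Our contribution is to bound that risk from above and below. The rest of this section states the results. Section 2 contains the residual analysis and the additive case. Section 3 treats the cuts driven by noise, and Section 4 supplies the noise estimator. Longer proofs are in the appendices.

### 1.1. A general oracle inequality

Two assumptions are in force throughout.

**(A1) (SubGE):** $\mathbb E(e^{u\varepsilon_1}\mid X_1)\le e^{u^2\bar\sigma^2/2}$ for all $u\in\mathbb R$.

**(A2) (Hölder):** $X_1$ has a density $p\ge c_p>0$ on $(0,1]^d$. Both $p$ and $f$ are bounded by $C_H$ in absolute value and are Hölder continuous with exponent $\alpha\in(0,1]$ and constant $C_H$.

A *box* is a product of intervals $(a,b]$. Let $N(A)$ be the number of observations in a box $A$ and $\bar Y_A$ their mean response. The cut $(j,t)$ divides $A$ into $A^-=\{y\in A:y_j\le t\}$ and $A^+=A\setminus A^-$. It lowers the residual sum of squares by the *gain*
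$$G(A,j,t)=\frac{N(A^-)N(A^+)}{N(A)}\big(\bar Y_{A^-}-\bar Y_{A^+}\big)^2,$$
which is zero if one part holds no observation.

CART maximizes the gain over all $j$ and all midpoints $t$ between consecutive distinct $j$-th coordinates of the observations in $A$. Ties go to the smallest $j$ and then to the smallest $t$. The maximal gain is denoted by $G(A)$. Splitting $(0,1]^d$ recursively until each cell holds one observation gives the *full tree*. A *pruned tree* $\mathcal T$ arises from it by declaring some nodes to be leaves, and we identify $\mathcal T$ with its set of leaves.

Let $\Pi_{\mathcal T}$ be the projection that averages over the leaves, and put
$$\widehat F_{\mathcal T}=\Pi_{\mathcal T}Y,\qquad r_{\mathcal T}^2=\|Y-\widehat F_{\mathcal T}\|_n^2,\qquad b_{\mathcal T}^2=\|(I-\Pi_{\mathcal T})f\|_n^2 .$$
For $\lambda=C_\tau\log n$ with $C_\tau\ge(16d+8)\bar\sigma^2$, define
$$\operatorname{crit}(\mathcal T)=r_{\mathcal T}^2+\frac{\lambda\,\#\mathcal T}{n},\qquad \mathcal E(\mathcal T)=b_{\mathcal T}^2+\frac{\lambda\,\#\mathcal T}{n}.$$
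Cost-complexity pruning selects a pruned tree $\mathcal T_{\rm pr}$ minimizing crit. The following sequential alternative does not need the full tree.

> **Algorithm 1 (Early stopped CART).** Start from $\mathcal T_1=\{(0,1]^d\}$. If a leaf of $\mathcal T_k$ has gain above $\lambda$, obtain $\mathcal T_{k+1}$ by splitting a leaf of largest gain. Otherwise, split a leaf with the most observations. Given an estimator $\widehat\sigma^2\ge0$, stop at
> $$\tau=\min\{k:\ r_{\mathcal T_k}^2\le\widehat\sigma^2+\lambda k/n\}.$$

This fixes only the order in which nodes are visited. The cuts are those of CART.

**Theorem 1.1 (Oracle inequality).** *With probability at least $1-C/n$, every pruned tree satisfies*
$$\|\widehat F_{\mathcal T}-f\|_n^2\le\mathcal E(\mathcal T),\qquad \|\widehat F_{\mathcal T}-f\|_{L^2}^2\le C\,\mathcal E(\mathcal T)\log n,$$
*and*
$$\mathcal E(\mathcal T_\tau)\le20\min_k\mathcal E(\mathcal T_k)+12\big|\widehat\sigma^2-\|\varepsilon\|_n^2\big|,\qquad \mathcal E(\mathcal T_{\rm pr})\le6\min_{\mathcal T}\mathcal E(\mathcal T).$$

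This is a version, adapted to our needs, of inequalities in [15], [13] and Gey and Nédélec [9]. The new results concern its right-hand sides.

### 1.2. Polynomial rates and their limits

For general $f$, the noise must not degenerate.

**(A3) (Overlap):** There are $c_\nu>0$ and a probability measure $\nu$, not a point mass, such that $\mathbb P(Y_1\in\cdot\mid X_1=x)\ge c_\nu\nu$ for all $x$.

**Example 1.2.** (SubGE) and (Overlap) hold for Gaussian noise whose conditional variance is bounded away from zero and infinity. They also hold for binary responses with $f$ bounded away from zero and one.

From now on, $\widehat F$ is either $\widehat F_{\mathcal T_{\rm pr}}$ or $\widehat F_{\mathcal T_\tau}$ with $\widehat\sigma^2$ from Section 4. Neither estimator uses $\alpha$.

**Theorem 1.3 (Polynomial rate for all Hölder functions).** *Under (A1)–(A3), there are $\kappa,C>0$, depending only on $d$, $C_\tau$ and the parameters of the assumptions, such that*
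$$\|\widehat F-f\|_n^2+\|\widehat F-f\|_{L^2}^2\le Cn^{-\kappa}$$
*with probability at least $1-Cn^{-\kappa}$.*

For additive functions, the exponent is explicit and (Overlap) is not needed. Put
$$\rho=\frac{2\alpha}{2\alpha+1},\qquad\vartheta=\frac{2\alpha}{2\alpha+d-1}.$$

**Theorem 1.4 (Explicit rate for additive models).** *If $f(x)=\sum_jf_j(x_j)$, then with probability at least $1-C/n$,*
$$\|\widehat F-f\|_n^2\le C\Big(\frac{\log n}{n}\Big)^{\vartheta\alpha/(\alpha+1)}.$$
*The population risk obeys the same bound with an additional factor $\log n$.*

**Theorem 1.5 (CART is not minimax optimal).** *Let $d\ge2$, with uniform design and independent standard Gaussian noise. There are additive functions $f=f^{(n)}$ satisfying (Hölder) with fixed constants such that, with probability at least $1-C/n$,*
$$\min_{\mathcal T\text{ pruned}}\|\widehat F_{\mathcal T}-f\|_n^2\ge c\,\frac{n^{-\vartheta\rho}}{\log^2n}.$$

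For $d\ge2$, the exponent $\vartheta\rho$ is strictly smaller than the minimax exponent $2\alpha/(2\alpha+d)$ of the Hölder ball, see Stone [16]. Thus even an oracle pruning of CART can lose a power of $n$ against a regular histogram. For additive Lipschitz functions and $d\geq 2$, the worst-case exponent lies between $\frac1{d+1}$ and $\frac4{3(d+1)}$.

We do not determine the exact exponent, and $\kappa$ in Theorem 1.3 is not explicit. Our proofs also require that all coordinates compete at every node, so they do not cover random feature subsampling.

### 1.3. Further notation

The norms $\|\cdot\|_n$ and $\|\cdot\|_{L^2}$ refer to the empirical measure and to the law $P$ of $X_1$. A box $A$ has volume $|A|$ and side lengths $\ell_j$. The empirical and population means of $g$ on $A$ are $\bar g_A$ and $g_A$, and $\sum_A$ sums over the observations in $A$.

Once a direction $j$ is fixed, we write $A=I\times B$ with $j$-th side $I$ and *cross-section* $B$. For $d=1$, we set $|B|=1$. Constants $c,C>0$ may change from line to line and have the dependence stated in Theorem 1.3. We always take $n$ sufficiently large.

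## 2. Empirical risk analysis

### 2.1. The residuals and the oracle inequality

Since the cells depend on the data, we work on an event that controls all boxes at once.

**Lemma 2.1 (Uniform bounds).** *Fix at most $n^2$ functions $g$ of one observation with values in $[0,1]$, including $g=1$. Let $\lambda_0=(4d+2)\bar\sigma^2\log n$. On an event $\Omega_n$ of probability at least $1-C/n$, for all boxes $A\subset(0,1]^d$ and all these $g$:*

1. *$(\sum_A\varepsilon_i)^2\le\lambda_0N(A)$ and $\big(\sum_A\varepsilon_i(f(X_i)-\bar f_A)\big)^2\le\lambda_0\sum_A(f(X_i)-\bar f_A)^2$;*
2. *$|\sum_Ag-n\mathbb E(g\mathbf 1_A)|\le C\big(\sqrt{n\mathbb E(g\mathbf 1_A)\log n}+\log n\big)$;*
3. *$|\sqrt{N(A)}-\sqrt{nP(A)}|\le C\sqrt{\log n}$ and $\sqrt{N(A)}\,|\bar g_A-g_A|\le C\sqrt{\log n}$.*

The family is understood to contain, after rescaling, every function to which we apply the lemma. Using $(f-a)^2$ for $a$ in a grid of mesh $C/n$ gives, for all $|a|\le C_H$,
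$$\|(f-a)\mathbf 1_A\|_{L^2}^2\le2\|(f-a)\mathbf 1_A\|_n^2+\frac{C\log n}{n},\tag{2.1}$$
and the same bound with the two norms exchanged.

*Proof of Theorem 1.1.* As in [15], decompose
$$r_{\mathcal T}^2=\|\varepsilon\|_n^2+b_{\mathcal T}^2+2c_{\mathcal T}-s_{\mathcal T},\qquad s_{\mathcal T}=\|\Pi_{\mathcal T}\varepsilon\|_n^2,\quad c_{\mathcal T}=\langle(I-\Pi_{\mathcal T})f,\varepsilon\rangle_n .$$
On $\Omega_n$, Lemma 2.1(1) and Cauchy–Schwarz give $s_{\mathcal T}\le\lambda\#\mathcal T/(4n)$ and $2|c_{\mathcal T}|\le b_{\mathcal T}^2/2+\lambda\#\mathcal T/(2n)$. Hence every partition into boxes satisfies
$$\tfrac14\mathcal E(\mathcal T)\le\operatorname{crit}(\mathcal T)-\|\varepsilon\|_n^2\le\tfrac32\mathcal E(\mathcal T).\tag{2.2}$$
This proves the claim for $\mathcal T_{\rm pr}$.

Let $\Delta=|\widehat\sigma^2-\|\varepsilon\|_n^2|$ and fix $k$. If $\tau>k$, then monotonicity of the residuals gives
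$$\lambda(\tau-1)/n<r^2_{\mathcal T_k}-\widehat\sigma^2\le\Delta+\tfrac32\mathcal E(\mathcal T_k).$$
So $\lambda\tau/n\le\Delta+\frac52\mathcal E(\mathcal T_k)$, which also holds if $\tau\le k$. By (2.2) and the stopping condition, $\frac14\mathcal E(\mathcal T_\tau)\le\Delta+2\lambda\tau/n$. The claim for $\mathcal T_\tau$ follows.

The empirical risk equals $b_{\mathcal T}^2+s_{\mathcal T}\le\mathcal E(\mathcal T)$. For the population risk, apply (2.1) with $a=\bar f_A$ on each leaf. Since $N(A)\ge1$, we have $nP(A)\le CN(A)\log n$, and thus $P(A)\bar\varepsilon_A^2\le C\lambda\log(n)/n$. Summing over the leaves finishes the proof. ∎

Let $\mathcal S_\beta$ be the pruned tree in which a node is split exactly when it holds more than $n^\beta$ observations.

**Lemma 2.2 (Comparison trees).** *On $\Omega_n$, we have $\min_k\mathcal E(\mathcal T_k)\le6\mathcal E(\mathcal S)$ if $\mathcal S=\mathcal S_\beta$, or if all splits of the pruned tree $\mathcal S$ have gain above $\lambda$.*

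*Proof.* In the second case, take the first $\mathcal T_k$ whose leaves all have gain at most $\lambda$. In the first case, require in addition that they hold at most $n^\beta$ observations. Then $\mathcal T_k$ arises from $\mathcal S$ by splits of gain above $\lambda$. Each of these lowers crit, and (2.2) applies. ∎

### 2.2. Explicit bounds for additive models

For a box $A$, consider the centered marginal regression and its size,
$$\mu_j(t)=\mathbb E(Y_1\mid X_1\in A,\,X_1^{(j)}=t)-f_A,\qquad\omega_j=\sup_t|\mu_j(t)|.$$
The population contrast of a cut is
$$D(A,j,t)=\frac{\sqrt{P(A^-)P(A^+)}}{P(A)}\,|f_{A^-}-f_{A^+}|.$$
Put $D_j=\sup_tD(A,j,t)$ and $D=\max_jD_j$. The first bound below is a Hölder analogue of the gain inequality in [11].

**Lemma 2.3 (Cuts driven by the signal).** *On $\Omega_n$, for every box $A\subset(0,1]^d$:*

1. *$c\,\omega_j^{1+1/\alpha}/\ell_j\le D_j\le\omega_j\le C\ell_j^\alpha$.*
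2. *$|\sqrt{G(A,j,t)}-\sqrt{nP(A)}\,D(A,j,t)|\le C\sqrt{\log n}$ for all cuts.*
3. *If $nP(A)D^2\ge C\log n$ for a large enough $C$, the cut $(j,t)$ of CART satisfies $D(A,j,t)\ge\frac34D$. The $j$-th side length $\ell'$ of either child satisfies $(\ell')^{2\alpha+1}\ge cD^2\ell_j$, and in particular $\ell'\ge cD^{1/\alpha}$.*

*Proof of Theorem 1.4.* Center each $f_j$ under the uniform law on a box $A$. That law is comparable with $P(\cdot\mid A)$, and under it the $f_j$ are orthogonal. Therefore
$$\operatorname{Var}_Af=\sum_j\mathbb E_A(\mu_jf_j)\le C\max_j\omega_j\,(\operatorname{Var}_Af)^{1/2},$$
so $\operatorname{Var}_Af\le C\max_j\omega_j^2$. Define $h$ by
$$nh^{2\alpha+d-1}=\log n.\tag{2.3}$$
Put $\omega_0=Kh^{\alpha^2/(\alpha+1)}$ with a large constant $K$. Let $\mathcal S$ be grown by splitting a node exactly when some $\omega_i$ exceeds $\omega_0$.

We show by induction that all nodes of $\mathcal S$ have sides of length at least $h$. If such a node has $\omega_i>\omega_0$, then
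$$D\ge cKh^\alpha/\ell_i\qquad\text{and}\qquad nP(A)D^2\ge cK^2\log n.$$
For large $K$, Lemma 2.3 shows that its gain exceeds $\lambda$ and that its children again have sides of length at least $h$.

Moreover, the $i$-th side of each child has length at least $h^\rho$. If the cut is in direction $i$, this follows from Lemma 2.3(3). Otherwise it follows from $\ell_i\ge c\omega_0^{1/\alpha}$. Hence $\#\mathcal S\le h^{-(d-1+\rho)}$, and the reverse form of (2.1) gives
$$\mathcal E(\mathcal S)\le C\omega_0^2+Ch^{2\alpha\rho}\le C(\log n/n)^{\vartheta\alpha/(\alpha+1)}.$$
Now apply Lemma 2.2, Theorem 1.1 and Proposition 4.1. ∎

## 3. Analysis of the cuts driven by noise

In this section, (Overlap) holds, and
$$L=\log_2n,\qquad\beta=\rho^d/2,\qquad\eta=\rho\beta/(4d).$$
We follow the decreasing sequence of cells of the full tree that contain a point $x\in(0,1)^d$. Under $\bar{\mathbb P}$, this point is uniform and independent of the data. We show that its leaf in $\mathcal S_\beta$ is neither too small nor too long.

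### 3.1. An intuition for why all sides shrink

Once a side is so short that the signal is flat along it, it typically contains *barriers*. These are points that only a cut of bounded gain can remove. They are analogues of Kahane's slow points of Brownian motion [10].

When CART removes a barrier, all competing cuts in all directions have bounded gain too. But a side that stays long offers an interior cut whose gain depends on randomness the tree has not yet used. That gain exceeds any fixed bound with positive probability. There are of order $\log n$ such occasions, so every side is halved of order $\log n$ times. A second structure, the *traps*, prevents the cells from skipping these occasions.

### 3.2. Barriers and traps

A cell has *shape* $m\in\mathbb N_0^d$ if $2^{-m_i-1}<\ell_i\le2^{-m_i}$ for all $i$. With $|m|=\sum_im_i$, put
$$v(m)=n2^{-|m|},\qquad Q(m)=\prod_i(x_i-2^{-m_i},x_i+2^{-m_i}].$$
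A cell $A\ni x$ of shape $m$ lies in $Q(m)$ and satisfies $2^{-d}v(m)<n|A|\le v(m)$.

A cut changes at most one coordinate of the shape, and we call such a change a *jump*. Filling in the jumps with unit steps gives a *lattice path*, that is, an increasing nearest-neighbor path in $\mathbb N_0^d$ starting at $0$.

For the edge $e=(m,j)$ leaving $m$ in direction $j$, write $v=v(m)$ and $r=2^{-m_j}$. Let $Q_e$ be the cross-section of $Q(m)$, and put $w(I)=\max(1,v|I|/r)$ for intervals $I$. The edge is *quiet* if
$$n^\eta\le v\le r^{-2\alpha}.$$
Define the centered process
$$W(R)=(W_1,W_2)(R)=\sum_R(1,Y_i)-n\int_R(1,f)\,dP,\qquad\operatorname{osc}(E)=\sup_{R\text{ box}}|W(R\cap E)|.$$

The edge is *$M$-tame* if $\operatorname{osc}(Q(m))\le M\sqrt v$ and there are *barriers* $z^\pm$ with $r/8<\pm(z^\pm-x_j)<r/4$ such that
$$|W(I\times B)|\le M\sqrt{w(I)}$$
for every box $I\times B\subset Q(m)$ with $z^+$ or $z^-$ in the closure of $I$.

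**Lemma 3.1 (Most edges are tame).** *There is a constant $C_1\ge1$ such that, for every $x$, the following holds with probability at least $1-Cn^{-\eta/2}$. For all $M\ge1$, every lattice path has at most $C_1L/M$ quiet edges that are not $M$-tame.*

For $s\in\{\pm1\}^d$, let $B_s$ be the product over $i\ne j$ of the intervals between $x_i$ and $x_i+s_i2^{-m_i-2}$. Let $I_1$ be the interval between $x_j+s_jr$ and $x_j+\frac32s_jr$. Let $I_2$ be the interval between $x_j+\frac32s_jr$ and $x_j+2s_jr$.

The pair $(e,s)$ is a *trap of height $H$* if $(I_1\cup I_2)\times B_s$ is not contained in the unit cube, or if
$$\begin{gathered}H\sqrt v<W_2(I_1\times B_s)<2H\sqrt v,\qquad W_2(I_2\times B_s)<-3H\sqrt v,\\ \max_{k=1,2}|W_1(I_k\times B_s)|<\sqrt v,\qquad\operatorname{osc}\big((I_1\cup I_2)\times(Q_e\setminus B_s)\big)\le C_0\sqrt v.\end{gathered}$$
The constant $C_0$ is fixed in Lemma B.2 and does not depend on $H$. The next statement is deterministic.

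**Lemma 3.2 (Effect of barriers and traps).** *Let $e=(m,j)$ be quiet and $M$-tame, and let $n$ be large in terms of $M$ and $q>0$.*

1. *Let a node $A\subset Q(m)$ be cut in direction $j$. If one child has volume at least $qv/n$ and the $j$-th side of the other contains a barrier, then $G(A)\le G_0(M,q)$.*
2. *Let $(e,s)$ be a trap of height $H\ge H_0(M)$ with $s_j=-1$. Let $A=(a,b]\times B$ be a node with $B_s\subset B\subset Q_e$, $a\le x_j-2r$ and $b\ge z^+$. Then CART does not cut $A$ at any $(j,t)$ with $x_j\le t<z^+$. The mirror image holds for $s_j=1$.*

### 3.3. No leaves too small

Before a long jump, one face must approach $x$ while the opposite face stays far away. Traps obstruct this.

**Lemma 3.3 (Jumps are short).** *There is $\delta\in(0,1)$ such that, with $\bar{\mathbb P}$-probability at least $1-Cn^{-c}$, every collection of at most $\delta L$ jumps contains at most $\eta L$ quiet edges.*

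**Proposition 3.4 (No leaves too small).** *With $\bar{\mathbb P}$-probability at least $1-Cn^{-c}$, the leaf $A\ni x$ of $\mathcal S_\beta$ satisfies $n|A|\ge2^{-d}n^{\rho\beta/2}$.*

*Proof.* Let $m$ be the shape of the parent of $A$. On $\Omega_n$, we have $u:=\log_2v(m)\ge\beta L-C$. If the claim fails, the last cut is a jump that ends with $v<n^{\rho\beta/2}$.

The edge reached after $k$ steps of this jump has $\log_2v=u-k$ and $r\le2^{-k}$. It is therefore quiet whenever $\rho\beta L/2\le u-k\le\rho u$. So a single jump contains at least $\rho\beta L/2-C>\eta L$ quiet edges, which Lemma 3.3 excludes. ∎

### 3.4. No leaves too long

**Lemma 3.5 (Many cells of bounded gain).** *There are $\delta_1,G_0>0$ such that, with $\bar{\mathbb P}$-probability at least $1-Cn^{-c}$, at least $\delta_1L$ cells containing $x$ have gain at most $G_0$, satisfy $v(m)\ge n^{3\beta/2}$, and have pairwise different values of $|m|$.*

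**Proposition 3.6 (No leaves too long).** *There is $\gamma>0$ such that, with $\bar{\mathbb P}$-probability at least $1-Cn^{-\gamma}$, the leaf $A\ni x$ of $\mathcal S_\beta$ has diameter at most $Cn^{-\gamma}$.*

Both are proved in Appendix A. The two propositions yield the main result.

*Proof of Theorem 1.3.* Call a leaf of $\mathcal S_\beta$ good if its diameter is at most $Cn^{-\gamma}$ and $n|A|\ge n^\gamma$. For small $\gamma$, the other leaves have expected total volume at most $Cn^{-\gamma}$. Their volume is thus at most $n^{-\gamma/2}$ with probability at least $1-Cn^{-\gamma/2}$.

On $\Omega_n$, every good leaf has $N(A)\ge(1-n^{-\gamma/3})nP(A)$. So the other leaves hold at most $Cn^{1-\gamma/3}$ observations, which also bounds their number. There are at most $n^{1-\gamma}$ good leaves. Consequently,
$$\mathcal E(\mathcal S_\beta)\le Cn^{-2\alpha\gamma}+Cn^{-\gamma/3}\log n.$$
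Apply Lemma 2.2, Theorem 1.1 and Proposition 4.1. ∎

## 4. Estimation of the empirical noise level

Let $\mathcal P_k$ be the regular partition into $k^d$ cubes, and set
$$\widehat\sigma^2=\min_{1\le k\le n^{1/d}}\operatorname{crit}(\mathcal P_k).$$

**Proposition 4.1 (Noise estimation).** *On $\Omega_n$,*
$$0\le\widehat\sigma^2-\|\varepsilon\|_n^2\le C(\log n/n)^{2\alpha/(2\alpha+d)}.$$

*Proof.* Use (2.2) and $\mathcal E(\mathcal P_k)\le Ck^{-2\alpha}+\lambda k^d/n$, and optimize over $k$. ∎

## References

[1] Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95.

[2] Bettinger, J., Portier, F. and Saumard, A. (2025). A theory of shape regularity for local regression maps. arXiv:2501.18204.

[3] Blanchard, G., Hoffmann, M. and Reiß, M. (2018). Early stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Stat.* 12.

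[4] Breiman, L., Friedman, J., Olshen, R. and Stone, C. (1984). *Classification and Regression Trees.* Wadsworth.

[5] Cattaneo, M. D., Klusowski, J. M. and Tian, P. M. (2022). On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. arXiv:2211.10805.

[6] Chi, C.-M., Vossler, P., Fan, Y. and Lv, J. (2022). Asymptotic properties of high-dimensional random forests. *Ann. Statist.* 50.

[7] Erdős, P. (1945). On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.* 51.

[8] Falconer, K. (2003). *Fractal Geometry*, 2nd ed. Wiley.

[9] Gey, S. and Nédélec, E. (2005). Model selection for CART regression trees. *IEEE Trans. Inform. Theory* 51.

[10] Kahane, J.-P. (1974). Sur l'irrégularité locale du mouvement brownien. *C. R. Acad. Sci. Paris* 278.

[11] Klusowski, J. M. and Tian, P. M. (2024). Large scale prediction with decision trees. *J. Amer. Statist. Assoc.* 119.

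[12] Mazumder, R. and Wang, H. (2023). On the convergence of CART under sufficient impurity decrease condition. arXiv:2310.17114.

[13] Miftachov, R. and Reiß, M. (2025). Early stopping for regression trees. arXiv:2502.04709.

[14] Scornet, E., Biau, G. and Vert, J.-P. (2015). Consistency of random forests. *Ann. Statist.* 43.

[15] Stankewitz, B. (2022). Early stopping for $L^2$-boosting in high-dimensional linear models. arXiv:2210.07850.

[16] Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10.

[17] Tan, Y. S., Agarwal, A. and Yu, B. (2022). A cautionary tale on fitting decision trees to data from additive models: generalization lower bounds. *AISTATS*.

[18] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

[19] Vu, B. D. and Watson, D. S. (2026). Minimax rates and spectral distillation for tree ensembles. arXiv:2605.11841.

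[20] Xu, Z., Cai, Y. and Tan, Y. S. (2026). On stopping rules and spatial adaptation for CART. arXiv:2608.15649.

## Appendix A. Proofs for the main results

**Poissonization.** A quiet edge has $r\le n^{-\eta/2}$. Tameness and traps of quiet edges therefore depend only on the observations in
$$\Xi=\{y:\min_j|y_j-x_j|\le2n^{-\eta/2}\}.$$
The laws $\operatorname{Bin}(n,q)$ and $\operatorname{Poi}(nq)$ are within total variation distance $q$, see [1]. For events determined by the data in $\Xi$, we may thus replace the sample by a Poisson process with intensity $n\,\mathbb P^{(X_1,Y_1)}$. This costs at most $P(\Xi)\le Cn^{-\eta/2}$ in probability.

### Proof of Lemma 3.3 (Jumps are short)

Set $M=4C_1/\eta$ and $H=H_0(M)$. Let $p_0$ be the lower bound for the trap probability in Lemma B.2.

**Step 1: The position of $x$.** For $g=0,1,\dots$, let $A^g$ be the first cell with the $g$-th shape. Suppose jump $g$ leaves the shape $m$ in direction $j$. Let $\zeta_g\ge0$ be the largest integer such that $A^{g+1}$ lies within distance $2^{-m_j-\zeta_g}$ of one of the two faces of $A^g$ orthogonal to direction $j$. Put $\zeta_g=0$ if there is no jump $g$.

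Given the data and $A^g$, the point $x$ is uniform on $A^g$. So $\zeta_g\ge k$ has conditional probability at most $4d\,2^{-k}$. Also, $\zeta_g$ is determined by the data and $A^{g+1}$. Successive conditioning and Markov's inequality give, for a fixed $S\subset\{0,\dots,\lfloor L\rfloor\}$ with $\#S\le\delta L$,
$$\bar{\mathbb P}\Big\{\sum_{g\in S}(\zeta_g+5)>\eta L/4\Big\}\le C^{\delta L}2^{-\eta L/8}.$$
There are at most $\exp(C\delta\log(e/\delta)L)$ such sets. For small $\delta$, all these sums are at most $\eta L/4$ with probability at least $1-n^{-c}$. Jumps with $g>L$ contain no quiet edges.

**Step 2: Exposed edges.** Number the edges of jump $g$ by $k=0,\dots,k_g-1$. Call an edge *exposed* if $\zeta_g+3\le k\le k_g-3$. All but at most $\zeta_g+5$ edges are exposed.

Let $A^*$ be the parent of $A^{g+1}$. Choose signs $s$ such that, for each $i$, the face of $A^*$ on side $s_i$ is farther than $2^{-m_i-2}$ from $x_i$. We claim that $(e,s)$ is not a trap if $e$ is exposed, quiet and $M$-tame.

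Say $s_j=-1$, and note that $r=2^{-m_j-k}$. The left face of $A^*$ lies below $x_j-2r$, whereas $A^{g+1}$ has $j$-th side length at most $r/8$. So the cut of $A^*$ moves the left face, and the right face of $A^*$ already lies below $z^+$.

The right face of $A^g$ does not lie below $z^+$. Otherwise $A^{g+1}$ would be within distance $r$ of it, giving $\zeta_g\ge k$. Hence some cell between $A^g$ and $A^*$ is cut at $(j,t)$ with $x_j\le t<z^+$. This cell has shape $m$ and contains $A^*$, so Lemma 3.2(2) proves the claim.

**Step 3: Union bound.** Work on the events of Step 1 and Lemma 3.1. Suppose that at most $\delta L$ jumps contain more than $\eta L$ quiet edges. Then, for some $j$, they contain at least $\eta L/(2d)$ edges in direction $j$ that are exposed, quiet and tame.

Record the exposed parts of these jumps in direction $j$, up to $|m|\le L$, together with their sign vectors. This is a list of $K\le\delta L$ signed segments whose endpoints increase coordinatewise. The number of possible lists is at most
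$$d\sum_{K\le\delta L}\binom{\lfloor L\rfloor+2K}{2K}^d2^{dK}\le\exp\big(C\delta\log(e/\delta)L\big).$$

Fix $x$ and a list, and pass to the Poisson model. The quiet edges of the list have different dyadic values of $r$. Reveal the points in order of increasing $|y_j-x_j|$. Tameness of an edge is decided within distance $r$, and its trap is decided at distances between $r$ and $2r$.

So each tame edge is a trap with conditional probability at least $p_0$. The probability of meeting $\eta L/(2d)$ tame edges, none of them a trap, is at most $(1-p_0)^{\eta L/(2d)}$. Since $p_0$ does not depend on $\delta$, a union bound with small $\delta$ finishes the proof. ∎

### Proof of Lemma 3.5 (Many cells of bounded gain)

Work on $\Omega_n$ and the events of Lemmas 3.1 and 3.3.

**Step 1: Many quiet edges.** Call an edge *loud* if $v>r^{-2\alpha}$, that is, $L-|m|>2\alpha m_j$. In each direction, the loud edges of the path precede all others.

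Order the directions that have loud edges by the time of their last one. Let $a_1,a_2,\dots$ be their numbers of loud edges, and put $L_i=L-a_1-\dots-a_i$. The last loud edge of the $i$-th direction shows that
$$2\alpha(a_i-1)<L_{i-1}-(a_i-1).$$
Thus $L_i\ge\rho L_{i-1}-1$, and there are at most $(1-\rho^d)L+d$ loud edges.

The final cell holds one observation and has $n|A|\le C\log n$. The path therefore has more than $(1-3\beta/2)L$ edges. Among the first $\lfloor(1-3\beta/2)L\rfloor$, at least $\beta L/2-d-1>d\eta L$ are quiet. Some direction $j$ has more than $\eta L$ of them, and by Lemma 3.3 these meet more than $\delta L$ jumps.

**Step 2: Removing barriers.** All these jumps except possibly the first begin with a quiet edge. Discard the first, and let $m^1,\dots,m^K$, with $K>\delta L-1$, be the initial shapes of the others.

Call $i\le K-3$ *regular* if $(m^i,j)$ is $(4C_1/\delta)$-tame and $|m^{i+3}|-|m^i|\le12/\delta$. These differences sum to at most $3L$. So each of the two conditions fails at most $\delta L/4$ times, and at least $\delta L/3$ indices are regular.

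Let $i$ be regular and $r=2^{-m^i_j}$. The cells of shape $m^i$ have $\ell_j>r/2$, so their $j$-th sides contain a barrier. The cells of shape $m^{i+3}$ have $\ell_j\le r/8$, so theirs contain none. Some cell $A$ in between is therefore cut in a way that removes a barrier.

Lemma 3.2(1) with $q=2^{-d-12/\delta}$ gives $G(A)\le G_0$. The shape of $A$ satisfies $|m^i|\le|m|\le|m^{i+3}|$, and each value lies in at most four of these ranges. Take $\delta_1=\delta/12$. ∎

### Proof of Proposition 3.6 (No leaves too long)

Let $E$ be the intersection of $\Omega_n$ with the event of Lemma 3.5. On $E$, the cells from that lemma hold more than $n^\beta$ observations, so the last of them contains the leaf.

Put $l_*=\lfloor\gamma L\rfloor$ with $\gamma\le\min(\beta,\delta_1)/2$, and fix $x$ and $j$. We bound the probability that $E$ occurs and that the right face of this last cell exceeds $x_j+2^{-l_*}$. Left faces are treated in the same way.

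**Step 1: Unused randomness.** The law of an observation dominates $c_pc_\nu\,\mathrm{Leb}\otimes\nu$. We may thus generate the sample by independently marking each observation as *free* with probability $c_pc_\nu$, where free observations have law $\mathrm{Leb}\otimes\nu$.

For $1\le l\le l_*$ with $x_j+2^{-l}<1$, put
$$J_l=(x_j+2^{-l-2},\,x_j+2^{-l-1}],\qquad U_l=J_l\cup\dots\cup J_{l_*}.$$
Let $\mathcal G_l$ record all marks and data, with one exception. For a free observation with $j$-th coordinate in $U_l$, it records only which of the intervals $J_{l'}$ contains that coordinate. Let $\mathcal G_{l_*+1}$ record everything. These $\sigma$-fields increase in $l$.

Let $t_l$ be the midpoint of $J_l$. For the free observations with $X_i^{(j)}\in J_l$, put $\xi_i=\mathbf 1\{X_i^{(j)}>t_l\}$. Given $\mathcal G_l$, these are independent fair bits, and they are $\mathcal G_{l+1}$-measurable.

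**Step 2: The masked tree.** Replace all $j$-th coordinates in $U_l$ by the midpoint of $U_l$ and run CART. The resulting *masked tree* is $\mathcal G_l$-measurable.

Suppose a true cell $A'\ni x$ holds observations with $j$-th coordinates on both sides of $U_l$. We claim that the true and masked cells of $x$ agree down to $A'$. Their gains agree before $A'$, and the masked gain at $A'$ is at most the true one.

To see this, consider a common cell containing $A'$. The divisions of its observations available in the masked sample form a subset of the true ones, with the same gains and in the same order. Before $A'$, the true cut leaves $A'$ intact. If it is in direction $j$, its two neighboring coordinates thus lie on the same side of $U_l$. In every case it is available in the masked sample with the same threshold, and it is selected there too.

**Step 3: A sequence of tests.** A cell containing $x$ is in *phase $l$* if its right face $b$ satisfies $2^{-l}<b-x_j\le2^{-l+1}$. Consider the masked cells in phase $l$ with masked gain at most $G_0$ and $n|A|\ge n^\beta$. Let $A_1$ be the first of them. Let $A_{k+1}$ be the first one whose cross-section satisfies $|B_{k+1}|\le|B_k|/2$.

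Put $v_k=n2^{-l}|B_k|\ge n^{\beta/2}$ and
$$T_k=\sum_{X_i\in A_k,\ X_i^{(j)}>t_l}(Y_i-\bar Y_{A_k}).$$
Test $k$ is *passed* if $|T_k|\le C_2\sqrt{v_k}$. Comparison with the cut $(j,t_l)$ shows that $T_k^2\le CG(A_k)v_k$ on $\Omega_n$. We choose $C_2$ so that, on $\Omega_n$, every $A_k$ with true gain at most $G_0$ passes.

Let $R_l\in\mathcal G_l$ be the event that each set $J_l\times(B_k\setminus B_{k+1})$ holds at least $c_2v_k$ free observations with $|Y_i-\bar Y_{A_k}|\ge c_2$. For the last $k$, we put $B_{k+1}=\emptyset$.

For small $c_2$, we have $\Omega_n\subset R_l$. Indeed, these sets have volume at least $v_k/(8n)$, and $\nu$ charges two half-lines at positive distance from each other. Apply Lemma 2.1(2) to the free observations with response in either half-line.

Let $K_l$ be the number of tests passed before the first failure, and put $K_l=0$ outside $R_l$. Given $\mathcal G_l$, the statistic $T_k$ is a constant plus $\sum(Y_i-\bar Y_{A_k})\xi_i$, summed over the free observations in $J_l\times B_k$.

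We use the following theorem of Erdős [7]. If $|a_1|,\dots,|a_N|\ge1$, the number of sums $\sum\pm a_i$ in an open interval of length $2R$, $R\in\mathbb N$, is at most the sum of the $R$ largest binomial coefficients of order $N$.

Condition on all bits except those of $N=\lceil c_2v_k\rceil$ observations supplied by $R_l$ for the index $k$. The theorem with $R=O(\sqrt N)$ and the central limit theorem show that test $k$ fails with probability at least some $q_0>0$. Later tests do not involve these bits. Hence
$$\mathbb P(K_l\ge K\mid\mathcal G_l)\le(1-q_0)^K.$$

Choose $u>0$ with $\mathbb E(e^{uK_l}\mid\mathcal G_l)\le2$. It does not depend on $\gamma$. Since $K_l$ is $\mathcal G_{l+1}$-measurable, for small $\gamma$ we obtain
$$\mathbb P\Big\{\sum_lK_l\ge\frac{\delta_1L}{2d}\Big\}\le2^{l_*}e^{-u\delta_1L/(2d)}\le n^{-\gamma}.\tag{A.1}$$

**Step 4: A long side passes too many tests.** Suppose $E$ occurs and the last cell from Lemma 3.5 has $b-x_j>2^{-l_*}$. All cells from that lemma then have $m_j<l_*$, so $|m|-m_j$ takes at least $\delta_1L-l_*$ values on them. Keeping one cell for every $d$-th value gives a chain of at least $\delta_1L/(2d)$ cells. Along it, the volume of the cross-section at least halves at each step.

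Let $K_l'$ cells of this chain be in phase $l$. If $K_l'>0$, the last of them contains boxes of volume at least $n^{\beta/2-1}/4$ on both sides of $U_l$. On $\Omega_n$, these boxes hold observations, so Step 2 applies.

The $K_l'$ cells are thus among those considered in Step 3. By induction, $A_k$ contains the $k$-th of them for every $k\le K_l'$. By Step 2 again, these $A_k$ are true cells with gain at most $G_0$, and they pass their tests. Therefore $K_l\ge K_l'$ for all $l$, and the event in (A.1) occurs.

Summing over the $2d$ faces and integrating over $x$ completes the proof. ∎

### Proof of Theorem 1.5 (CART is not minimax optimal)

Let $\psi$ be an $\alpha$-Hölder function whose oscillation on every interval $I\subset[0,1]$ is at least $c|I|^\alpha$. Take $\psi(t)=t$ for $\alpha=1$ and a Weierstrass function otherwise, see [8, Example 11.3]. With $h$ from (2.3) and a large constant $C_3$, put
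$$f(x)=\sum_{j<d}\psi(x_j)+u(x_d),\qquad u(t)=K^{-\alpha}\sin(6\pi Kt)\mathbf 1_{[1/3,2/3]}(t),$$
$$K=\big\lceil C_3(h^{-2\alpha}\log^3n)^{1/(2\alpha+1)}\big\rceil .$$
The Hölder constant of $u$ is bounded independently of $K$, and $|\int_Iu|\le CK^{-1-\alpha}$ for all intervals $I$. We also have
$$K^{-1-\alpha}\le h^\alpha,\qquad h^\alpha=o(K^{-\alpha}),\qquad h^{2\alpha}\le1/K.$$
We work on $\Omega_n$.

**Step 1: The first coordinates are exhausted.** Let $\mathcal S$ split a node exactly when $\max_{j<d}\ell_j>C_4h$, with $C_4$ large. We claim that all its nodes have $\ell_d=1$ and $\ell_j\ge h$ for $j<d$.

At such a node, $D_d\le CK^{-1-\alpha}\le Ch^\alpha$, since $\int_0^tu$ vanishes outside $[1/3,2/3]$. If the node is split, Lemma 2.3(1) gives $D\ge c(C_4h)^\alpha$, so $nP(A)D^2\ge cC_4^{2\alpha}\log n$. For large $C_4$, Lemma 2.3(3) shows that the cut is not in direction $d$ and leaves sides of length at least $h$. This proves the claim.

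Thus $\mathcal S$ has at most $h^{1-d}$ leaves. On each of them, $f-u$ oscillates by at most $Ch^\alpha$.

**Step 2: Few further splits leave a large bias.** For a pruned tree $\mathcal T$, let $\mathcal N$ be the set of nodes split in $\mathcal T$ but not in $\mathcal S$. The common refinement $\mathcal T'$ of $\mathcal T$ and $\mathcal S$ has at most $h^{1-d}+\#\mathcal N$ leaves.

Each leaf has $|A|u_A^2\le Ch^{d-1}K^{-1-2\alpha}$. Lemma 2.1(3), applied to $K^\alpha u$, gives
$$N(A)\bar u_A^2\le Cn|A|u_A^2+CK^{-2\alpha}\log n\le Cnh^{d-1}K^{-1-2\alpha}.$$
Also, $\|u\|_n^2\ge K^{-2\alpha}/7$. So there is $c_3>0$, independent of $C_3$, such that $\#\mathcal N\le c_3Kh^{1-d}$ implies
$$b_{\mathcal T}\ge b_{\mathcal T'}\ge\|(I-\Pi_{\mathcal T'})u\|_n-Ch^\alpha\ge cK^{-\alpha}.$$

**Step 3: Many further splits fit noise.** Let $k_0=\lceil C\log n\rceil$ with $C$ large. Given the design, $k_0$ specified responses lie in a common interval of length one with probability at most $0.7^{k_0-1}$. Boxes select at most $n^{2d}$ nonempty index sets. So with probability at least $1-1/n$, this happens in no box with $k_0$ observations.

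Let $N(A)\ge k_0$, and order the observations in $A$ by their first coordinate. The first $k_0$ partial sums of $Y_i-\bar Y_A$ are bounded by $\sqrt{k_0G(A)}$ in absolute value. The first $k_0$ responses therefore lie in an interval of length $4\sqrt{k_0G(A)}$. Hence $G(A)\ge1/(16k_0)$.

The leaves of $\mathcal S$ hold more than $k_0$ observations. Every node of $\mathcal N$ with fewer than $k_0$ observations thus lies in a subtree with fewer than $k_0$ splits that is attached to a node of $\mathcal N$ with at least $k_0$ observations. It follows that
$$\sum_{A\in\mathcal N}G(A)\ge c\,\#\mathcal N/\log^2n .$$

Let $\phi_A\in\mathbb R^n$ be a unit vector that is supported in $A$, is constant on each child and sums to zero. For $A\in\mathcal N$, these vectors are orthonormal, lie in the range of $\Pi_{\mathcal T}$, and are orthogonal to the range of $\Pi_{\mathcal S}$. Moreover, $G(A)=(\phi_A^\top Y)^2$. By Bessel's inequality,
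$$ns_{\mathcal T}\ge\sum_{A\in\mathcal N}(\phi_A^\top\varepsilon)^2\ge\frac12\sum_{A\in\mathcal N}G(A)-nb_{\mathcal S}^2\ge\frac{c\,\#\mathcal N}{\log^2n}-CnK^{-2\alpha}.$$
If $\#\mathcal N>c_3Kh^{1-d}$ and $C_3$ is large, the right-hand side is at least $nK^{-2\alpha}$.

In both cases, the empirical risk is at least $cK^{-2\alpha}\ge cn^{-\vartheta\rho}/\log^2n$. ∎

## Appendix B. Proofs for auxiliary results

*Proof of Lemma 2.1.* For (1), condition on the design. There are at most $n^{2d}$ nonempty index sets, and each inequality fails with probability at most $2n^{-2d-1}$.

For (2), apply Bernstein's inequality and a union bound to the boxes with corners in $n^{-1}\mathbb Z^d$. Every box lies between two such boxes whose probabilities differ by at most $C/n$, and $g\ge0$.

The first part of (3) follows from (2) with $g=1$. For the second, $N(A)|\bar g_A-g_A|$ is at most $N(A)$, and by (2) it is also at most $C(\sqrt{N(A)\log n}+\log n)$. ∎

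*Proof of Lemma 2.3.* Let $\Phi$ be the distribution function of $X_1^{(j)}$ given $X_1\in A$. Its density on the side $(a,b]$ lies between $c/\ell_j$ and $C/\ell_j$. By (Hölder), $\mu_j$ is $\alpha$-Hölder with a constant independent of $A$. We have $\int\mu_j\,d\Phi=0$ and
$$D(A,j,t)=\frac{|\int_a^t\mu_j\,d\Phi|}{\sqrt{\Phi(t)(1-\Phi(t))}}.$$

(1) The upper bounds follow from Cauchy–Schwarz and from the fact that $\mu_j$ has a zero. On some interval of length $c\omega_j^{1/\alpha}$, we have $|\mu_j|\ge\omega_j/2$. At one of its endpoints, the numerator above is therefore at least $c\omega_j^{1+1/\alpha}/\ell_j$.

(2) Let $\Psi(y,z)=yz/\sqrt{y^2+z^2}$. Then
$$\sqrt{G(A,j,t)}=\Psi\big(\sqrt{N(A^-)},\sqrt{N(A^+)}\big)\,|\bar Y_{A^-}-\bar Y_{A^+}|,$$
and $\sqrt{nP(A)}\,D(A,j,t)$ is the population version of this expression. The function $\Psi$ is 1-Lipschitz in each argument and at most $\min(y,z)$. Apply Lemma 2.1(1) and (3).

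(3) The first claim follows from (2). For the second, consider the left child, the right one being symmetric. If $\Phi(t)>1/8$, then $\ell'\ge c\ell_j$ and the claim follows from (1).

Otherwise, choose $t'$ with $\Phi(t')=4\Phi(t)$. The means $y$ and $y'$ of $\mu_j$ on $(a,t]$ and $(a,t']$ differ by at most $C(\ell')^\alpha$. If $|y'|\ge\frac34|y|$, then $D(A,j,t')\ge\frac32D(A,j,t)>D$, which is impossible. So $|y|\le C(\ell')^\alpha$, and
$$D^2\le Cy^2\Phi(t)\le C(\ell')^{2\alpha+1}/\ell_j.\qquad∎$$

**Lemma B.1 (Oscillation).** *In the Poisson model, if $w\ge1$ and $E$ is a Borel set with $n|E|\le2^dw$, then $\mathbb E\exp(\operatorname{osc}(E)/\sqrt w)\le C$.*

*Proof.* The number $N$ of points in $E$ is Poisson with mean at most $Cw$. Given $N$, these points are i.i.d. We have $\operatorname{osc}(E)\le Z+C|N-\mathbb EN|$, where $Z$ is the supremum of the conditionally centered sums.

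The functions $\mathbf 1_R(x)$ and $y\mathbf 1_R(x)$ form VC classes with subgaussian envelopes. For such classes, the supremum of the centered sums of $N$ terms has subgaussian norm at most $C\sqrt N$, see [18, Theorems 2.14.1 and 2.14.5]. Hence $\mathbb E(e^{2Z/\sqrt w}\mid N)\le2e^{CN/w}$. The Poisson moment generating function and Cauchy–Schwarz give the claim. ∎

**Lemma B.2 (Probability of a trap).** *There is $C_0$ such that, for every $H>0$ and large $n$, each pair $(e,s)$ with $e$ quiet is a trap with Poisson probability at least $p_0(H)>0$.*

*Proof.* We may assume that $(I_1\cup I_2)\times B_s$ lies in the unit cube. By Lemma B.1, the oscillation condition has probability at least $1/2$ for large $C_0$. The three regions involved are disjoint, so the corresponding conditions are independent.

We have $n|I_k\times B_s|=4^{1-d}v/2$. By (Overlap), $\mathbb E((a+bY_1)^2\mid X_1)\ge c(a^2+b^2)$. So the covariance matrix of $W(I_k\times B_s)/\sqrt v$ has eigenvalues in $[c,C]$.

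The vector $W(I_k\times B_s)$ is a sum of $\lfloor v\rfloor$ centered i.i.d. compound Poisson vectors with bounded third moments, and $v\ge n^\eta$. By the central limit theorem, all subsequential limits of the normalized vectors are nondegenerate Gaussians. They therefore visit any fixed nonempty open set with probability bounded away from zero. ∎

*Proof of Lemma 3.1.* We work in the Poisson model, with paths of length $\lfloor L\rfloor$.

**Step 1: Barriers for one edge.** Start from $I^0=(x_j+r/8,x_j+r/4]$. Divide it into four equal parts and keep the middle two. Repeat this within each kept interval until $v|I|/r\le1$.

Call a kept interval *$t$-calm* if $\operatorname{osc}(I\times Q_e)\le t\sqrt{w(I)}$. By Lemma B.1, this fails with probability at most $q=Ce^{-t}$. Let $\Lambda_e^+$ be the least $t$ for which a nested chain $I^0\supset I^1\supset\cdots$ of $t$-calm intervals reaches the last generation.

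Let $q_k$ be the largest probability that an interval of generation $k$ starts no such chain. Its two children are independent, so $q_k\le q+q_{k+1}^2$. For $q\le1/4$, backward induction gives $q_0\le2q$. Hence $\mathbb Ee^{\Lambda_e^+/2}\le C$.

Let $z^+$ be the midpoint of the last interval of the chain. It is at distance at least $|I^k|/4$ from the complement of each $I^k$. Consider a box $I\times B\subset Q(m)$ with $z^+$ in the closure of $I$.

- If $I\subset I^0$, take the last $I^k$ containing $I$. Then $w(I^k)\le16w(I)$, so $|W(I\times B)|\le4\Lambda_e^+\sqrt{w(I)}$.
- If $I\not\subset I^0$, then $w(I)\ge v/32$.

Define $\Lambda_e^-$ symmetrically, and put $\chi_e=\operatorname{osc}(Q(m))/\sqrt v$. The edge is then $M$-tame whenever $M\ge6\max(\chi_e,\Lambda_e^+,\Lambda_e^-)$.

**Step 2: Summation along paths.** We use the path counting argument familiar from percolation theory. Fix a path with vertices $m^0,\dots,m^{\lfloor L\rfloor}$. Put
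$$Z_k=\operatorname{osc}\big(Q(m^k)\setminus Q(m^{k+1})\big)\big/\sqrt{v(m^k)},$$
where nothing is removed for the last vertex. These variables are independent, and $\mathbb Ee^{Z_k}\le C$. By subadditivity, the $k$-th edge has $\chi_e\le\sum_{l\ge k}2^{-(l-k)/2}Z_l$. So $\sum_e\chi_e\le4\sum_kZ_k$.

For each fixed direction and sign, the variables $\Lambda_e^\pm$ along the path depend on disjoint slabs and are independent as well. By Chernoff's bound with a large constant $C$, each of these $2d+1$ sums is at most $CL$, except with probability $(2d)^{-L}$.

There are at most $d^L$ paths. With probability at least $1-C/n$, all of them therefore satisfy
$$\sum_e(\chi_e+\Lambda_e^++\Lambda_e^-)\le CL.$$
Step 1 and the Poissonization bound give the claim. ∎

*Proof of Lemma 3.2.* In both parts, the cross-section $B$ of $A$ satisfies $nr|B|\ge q'v$, with $q'=q/2$ in (1) and $q'=4^{1-d}$ in (2). Constants $C_*$ may depend on $M$ and $q'$, but not on $H$. Put
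$$\theta=\frac{\int_B(fp)(x_j,y)\,dy}{\int_Bp(x_j,y)\,dy},\qquad S(I)=\sum_{I\times B}(Y_i-\theta),\qquad N(I)=N(I\times B).$$
For $I\subset(0,1]$ within distance $2r$ of $x_j$, (Hölder) and $vr^{2\alpha}\le1$ give
$$|S(I)-(W_2-\theta W_1)(I\times B)|\le Cn|I||B|r^\alpha\le C\sqrt{w(I)}.\tag{B.1}$$

If moreover $I\times B\subset Q(m)$, tameness yields $|S(I)|\le C_*\sqrt v$. If the closure of $I$ also contains a barrier, then
$$|S(I)|\le C_*\sqrt{N(I)}.\tag{B.2}$$
Indeed, $|S(I)|\le C_*\sqrt{w(I)}$. For $w(I)>1$, we have $N(I)\ge c_pq'w(I)-M\sqrt{w(I)}$. So $w(I)\le C_*N(I)$ whenever $N(I)\ge1$, and (B.2) is trivial when $N(I)=0$.

(1) Let $I'$ and $I''$ be the sides of the large child and of the other child. Then $N(I')\ge c_pqv/2$, and
$$G(A)\le\frac{S(I')^2}{N(I')}+\frac{S(I'')^2}{N(I'')}\le C_*.$$

(2) Suppose CART makes such a cut. Put $b'=\min(b,x_j+r)$ and $n_1=N((t,b'])$. By (B.1) and the trap conditions,
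$$S(I_1)\ge(H-C_*)\sqrt v,\qquad S(I_1\cup I_2)\le-(H-C_*)\sqrt v.$$
For either sign $\varsigma$, we can thus choose $t'\in\{x_j-\frac32r,\,x_j-2r\}$ such that
$$\min\{\varsigma S((t',t]),\ \varsigma S((t',b'])\}\ge(H-C_*)\sqrt v.\tag{B.3}$$
With $n_2=N((t',t])$, we also have $n_1+n_2\le C_*v$.

Let $\theta'=\theta-\bar Y_A$, and define
$$T(y)=S((y,b])+\theta'N((y,b]),\qquad\varphi(k)=\sqrt{k\,(1-k/N(A))}.$$
Optimality of the cut means that
$$|T(y)|\le\sqrt{G(A)}\;\varphi\big(N((y,b])\big)\quad\text{for all }y\in[a,b],\tag{B.4}$$
with equality at $y=t$.

*Case $b'=b$.* Choose $\varsigma$ with $\varsigma\theta'\ge0$, and put $n_3=n_1+n_2$. Since $\varphi(k)/\sqrt k$ decreases, (B.4) and (B.2) give
$$\varsigma S((t',b])+|\theta'|n_3\le|T(t')|\le|T(t)|\sqrt{n_3/n_1}\le C_*\sqrt{n_3}+|\theta'|n_3 .$$
For large $H$, this contradicts (B.3).

*Case $b'=x_j+r<b$.* Now $b'-t\ge3r/4$, so $n_1\ge cv$. Choose $\varsigma$ with $\varsigma T(t)\ge0$. For large $H$, (B.3) implies $n_2\ge1$. Concavity of $\varphi$ and (B.4) give
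$$\frac{\varsigma(T(t')-T(t))}{n_2}\le\frac{\varsigma(T(t)-T(b'))}{n_1}.$$
The term $\theta'$ cancels, which leaves
$$\frac{\varsigma S((t',t])}{n_2}\le\frac{\varsigma S((t,b'])}{n_1}\le\frac{C_*}{\sqrt v}.$$
Since $n_2\le C_*v$, this again contradicts (B.3) for large $H$. ∎
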